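\documentclass[a4paper, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\SL{\operatorname{SL}_2}
\newcommand\GL{\operatorname{GL}_2}
\newcommand\diag{\operatorname{diag}}
\newcommand\eps{\varepsilon}
\newcommand\BigO[1]{\mathcal{O}\left(#1\right)}
\newcommand\smat[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\title{An additive divisor problem without Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 11N37; Secondary 11N75}
\keywords{divisor function, additive divisor problem, Hecke operators, spectral gap}

\begin{abstract}
We give a short proof of Topacogullari's uniform asymptotic formula for the smoothly weighted sum of $d(r_1n+f_1)d(r_2n+f_2)$, and improve its dependence on the common factors of $r_1$ and $r_2$.
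\end{abstract}

\maketitle

\section{Introduction}

The binary additive divisor problem asks for the mean value of $d(n)d(n+h)$; its long history is told in \cite{Mot94}. In work on $L$-functions one also needs linear forms in the arguments, with estimates that are uniform in the coefficients. This leads to the sum
\[ D(x_1,x_2) := \sum_n w_1\left(\frac{L_1(n)}{x_1}\right) w_2\left(\frac{L_2(n)}{x_2}\right) d(L_1(n))\,d(L_2(n)), \qquad L_i(\xi) := r_i\xi+f_i, \]
where $r_i \geq 1$ and $f_i$ are integers, $x_i \geq 1$, and $w_i$ is smooth and supported in $[1/2,1]$.

For coprime $r_1$ and $r_2$, Duke, Friedlander and Iwaniec \cite{DFI94} obtained a power saving from Weil's bound. Topacogullari \cite[Theorem 1.1]{Top15} treated arbitrary $r_1$ and $r_2$ by spectral methods. For $f_i \ll x_i^{1-\eps}$ his error term is
\[ \BigO{r_0 (r_2x_1)^{\frac12+\theta+\eps}}, \qquad r_0 := \min\{(r_1,r_2^\infty),(r_2,r_1^\infty)\}, \]
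where $\theta \leq 7/64$ is an admissible exponent towards the Ramanujan--Petersson conjecture (see Section \ref{sec: decay}). We give a simpler proof of this theorem, in the following stronger form.

\begin{thm} \label{thm: main}
Let $r := (r_1,r_2)$ and $h := r_1f_2-r_2f_1 \neq 0$. Assume that $f_i \ll x_i^{1-\eps}$ for $i=1,2$, or else that $r_2x_1 \asymp r_1x_2$. Then
\begin{multline*}
D(x_1,x_2) = \int w_1\left(\frac{L_1(\xi)}{x_1}\right) w_2\left(\frac{L_2(\xi)}{x_2}\right) P(\log L_1(\xi),\log L_2(\xi))\,d\xi \\
+ \BigO{r^{\frac12}(r_2x_1)^{\frac12+\theta+\eps}},
\end{multline*}
where $P$ is the quadratic polynomial \eqref{eqn: P}, which is determined by $r_1,r_2,f_1,f_2$. The implied constant depends only on $w_1$, $w_2$, $\eps$ and the constants in the hypothesis.
\end{thm}

As $r$ divides $r_0$, this contains \cite[Theorem 1.1]{Top15}, and it confirms the expectation expressed there that the factor $r_0$ can be reduced. The companion result for a sharp cut-off, \cite[Theorem 1.2]{Top15}, needs a precise dependence on the derivatives of the weights and is not reproved here.

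The proof in \cite{Top15} uses Voronoi summation, character sums to prime power moduli, the Kuznetsov formula with nebentypus, estimates for Bessel transforms and the spectral large sieve. We need none of these. Our only automorphic input is the bound $\theta$ itself, expressed as decay of matrix coefficients with constants that may depend arbitrarily on the level.

The closest earlier work is that of Grimmelt and Merikoski \cite{GM24, GM25}, who count solutions of determinant equations directly on $\SL(\R)$. From them we take the use of an automorphic kernel, the rescaling by diagonal matrices, and the treatment of unbalanced ranges by Poisson summation. Lau \cite{Lau25} applied their method to our sum when $r_1$, $r_2$ are squarefree and $f_1=f_2$ is coprime to $r_1r_2$, and we use essentially the same set of matrices. As is pointed out in \cite{GM24}, the method loses uniformity when the determinant has large factors in common with the level. Accordingly, Lau's error term contains the factor $(\frac{r_2-r_1}{r},r^\infty)$; it is sharper than ours when this factor is small.

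Our argument runs as follows. After opening both divisor functions we have to count integer matrices of determinant $h/r$ subject to congruences. As in the lattice point method of \cite{DRS93, GN12}, the error is controlled by operator norms, here those of a convolution and of a ramified Hecke operator. The main point is Lemma \ref{lemma: norms}, which bounds the latter uniformly in the level. We raise the operator to a high power, a device used in \cite{CHH88}, so that the unknown constants disappear. What remains is a sum over upper triangular matrices of level one. The local densities are never evaluated: the constants from Poisson summation and from the matrix count agree because the two methods have a common range of validity.

\section{Preliminaries}

The letter $\eps$ denotes a small positive number that may change from line to line. Let $G := \SL(\R)$, with Haar measure $dg = da\,db\,dc/|a|$ for $g=\smat abcd$, and let $\|g\|$ be the operator norm. We write $\Gamma(q)$ for the principal congruence subgroup of $\Gamma(1)=\SL(\Z)$. The greatest common divisor of the entries of an integer matrix or vector $Q$ is $\gcd(Q)$, and $\tilde Q := Q/\sqrt{\det Q}$ if $\det Q>0$.

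\subsection{Decay of matrix coefficients} \label{sec: decay}

Let $\theta \geq 0$ be such that every local component of a unitary cuspidal representation of $\GL$ over $\Q$ is tempered or is a twist of a complementary series with parameter at most $\theta$. Thus, as in \cite{Top15}, one exponent serves for both Laplace and Hecke eigenvalues. By Kim and Sarnak \cite[Appendix 2]{Kim03} (see also \cite{BB11}) we may and do assume $\theta \leq 7/64$. We fix $\tau$ with $0<\tau<\frac12-\theta$.

For a congruence subgroup $\Gamma \subset \Gamma(1)$, let $L_0^2(\Gamma\backslash G)$ be the space of $L^2$-functions with mean zero. For functions that are invariant only under a subgroup $\Gamma'$ of finite index, the inner product is taken over $\Gamma'\backslash G$ and divided by $[\Gamma:\Gamma']$. The next lemma is standard.

\begin{lemma} \label{lemma: decay}
Let $\phi \in L_0^2(\Gamma\backslash G)$ be $\operatorname{SO}(2)$-finite. For $g \in G$ and integer matrices $Q$ with $\det Q>0$,
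\[ \langle \phi(\,\cdot\,g),\phi\rangle \ll \|g\|^{-2\tau} \quad \text{and} \quad \langle \phi(\tilde Q\,\cdot\,),\phi\rangle \ll \left(\frac{\gcd(Q)^2}{\det Q}\right)^{\tau}, \]
with constants depending on $\tau$, $\Gamma$ and $\phi$.
\end{lemma}

\begin{proof}
We translate from the adelic form. Let $\pi$ be the representation on the orthogonal complement of the one-dimensional representations in $L^2(\R_{>0}\GL(\Q)\backslash\GL(\mathbb A))$. At each place $v$, with maximal compact subgroup $K_v$, any two $K_v$-finite unit vectors satisfy
\begin{equation} \label{eqn: local decay}
\langle \pi(\diag(y,1))\phi_1,\phi_2\rangle \ll_\eps (n_1n_2)^{\frac12} \max(|y|_v,|y|_v^{-1})^{-\frac12+\theta+\eps} \qquad (y \in \Q_v^\times),
\end{equation}
where $n_i$ is the dimension of the span of $K_v\phi_i$; see \cite[Section 9.1]{Ven10}.

Suppose $\Gamma \supset \Gamma(q)$, and let $K \subset \GL(\widehat\Z)$ consist of the matrices congruent to $\diag(*,1)$ mod $q$. By strong approximation, $L_0^2(\Gamma(q)\backslash G)$ is the space of $K$-fixed vectors of $\pi$. The first bound is therefore \eqref{eqn: local decay} at $v=\infty$.

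For the second, write $Q=\gcd(Q)\gamma_1 Q_0\gamma_2$ with $\gamma_i \in \Gamma(1)$ and $Q_0=\diag(m,1)$. The inner product equals $\langle\phi_1(\tilde Q_0\,\cdot\,),\phi_2\rangle$, where $\phi_1=\phi(\gamma_1\,\cdot\,)$ and $\phi_2=\phi(\gamma_2^{-1}\,\cdot\,)$ lie in $L_0^2(\Gamma(q)\backslash G)$. Since $\det(K\cap Q_0^{-1}KQ_0)=\widehat\Z^\times$, this is a matrix coefficient of $\pi$ at the finite adelic point $Q_0^{-1}$. The compression of that operator to the $K$-fixed vectors is a product of commuting local operators. Those at $p \nmid m$ have norm at most $1$. Applying \eqref{eqn: local decay} at each $p \mid m$ gives the bound $\ll m^{-\tau}$.
\end{proof}

\subsection{Estimates for two operators}

Let $\Gamma_1,\Gamma_2 \subset \Gamma(1)$ be congruence subgroups, and let $\cQ=\Gamma_1\cQ\Gamma_2$ be a set of integer matrices of determinant $m \geq 1$. Let $\lambda$ be such that for all $Q \in \cQ$,
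\begin{equation} \label{eqn: lambda}
|\Gamma_1\backslash(\cQ\cap\Gamma(1)Q)| \leq \lambda \quad \text{and} \quad |(\cQ\cap Q\Gamma(1))/\Gamma_2| \leq \lambda.
\end{equation}
Let $F$ be a measurable function on $G$ with $|F| \leq 1$, supported in $\|g\|^2 \leq H$. For $\phi \in L^2(\Gamma_1\backslash G)$ put
\[ R\phi(g) := \int_G F(g')\phi(gg'^{-1})\,dg', \qquad T\phi(g) := \sum_{Q \in \Gamma_1\backslash\cQ} \phi(\tilde Qg). \]
These are bounded operators into $L^2(\Gamma_1\backslash G)$ and $L^2(\Gamma_2\backslash G)$ respectively. By unfolding, their adjoints have the same shape: $F(g)$ is replaced by $\overline{F(g^{-1})}$, and $\cQ$ by $\cQ^* := \{mQ^{-1} : Q \in \cQ\}$ with $\Gamma_1$, $\Gamma_2$ interchanged. All four operators send constants to constants, and hence preserve the property of having mean zero.

\begin{lemma} \label{lemma: norms}
On $L_0^2(\Gamma_1\backslash G)$ we have
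\[ \|R\| \leq \frac{4\pi}{1-2\tau}H^{1-\tau} \quad \text{and} \quad \|T\| \leq \lambda\, d(m)\,m^{1-\tau}. \]
\end{lemma}

\begin{proof}
Suppose that $S$ is a bounded operator and that, for a dense set of $\phi$,
\begin{equation} \label{eqn: powers}
\langle (S^*S)^n\phi,\phi\rangle \ll_\phi C^{2n} \qquad (n \geq 1).
\end{equation}
Then the spectral measure of $S^*S$ attached to each such $\phi$ is supported in $[0,C^2]$, so $\|S\| \leq C$. We verify \eqref{eqn: powers} for $\operatorname{SO}(2)$-finite $\phi$. In the spirit of Herz \cite{Her70}, we measure a product of matrices by its effect on the vector $\mathbf e=(1,0)^t$.

By Lemma \ref{lemma: decay},
\[ \langle (R^*R)^n\phi,\phi\rangle \ll_\phi \int_{\|g_1\|^2,\ldots,\|g_{2n}\|^2 \leq H} |g_1\cdots g_{2n}\mathbf e|^{-2\tau}\,dg_1\cdots dg_{2n}. \]
If $g$ has first column $\mathbf p$, its second column lies on a line $\mathbf p'+t\mathbf p$, and $dg=d\mathbf p\,dt$. The condition $\|g\|^2 \leq H$ confines $t$ to an interval of length $2\sqrt H/|\mathbf p|$. By rotation invariance, every $\mathbf w \in \R^2\setminus\{0\}$ thus satisfies
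\[ \int_{\|g\|^2 \leq H} |g\mathbf w|^{-2\tau}\,dg \leq |\mathbf w|^{-2\tau}\int_{|\mathbf p|^2 \leq H} \frac{2\sqrt H}{|\mathbf p|^{1+2\tau}}\,d\mathbf p = \frac{4\pi H^{1-\tau}}{1-2\tau}|\mathbf w|^{-2\tau}. \]
Integrating over $g_1,\ldots,g_{2n}$ in turn proves the first bound.

Likewise, Lemma \ref{lemma: decay} gives
\[ \langle (T^*T)^n\phi,\phi\rangle \ll_\phi m^{-2n\tau}\sum_{Q_1,\ldots,Q_{2n}} \gcd(Q_1\cdots Q_{2n}\mathbf e)^{2\tau}, \]
where the $Q_j$ run alternately over representatives of $\Gamma_1\backslash\cQ$ and of $\Gamma_2\backslash\cQ^*$. For either set of representatives and $\mathbf w \in \Z^2\setminus\{0\}$, we claim that
\[ \sum_Q \gcd(Q\mathbf w)^{2\tau} \leq \lambda\gcd(\mathbf w)^{2\tau}\sum_{a \mid m}\frac ma\,a^{2\tau} \leq \lambda\, d(m)\,m\gcd(\mathbf w)^{2\tau}. \]
Indeed, by \eqref{eqn: lambda} the left side is at most $\lambda$ times the same sum over all cosets $\Gamma(1)Q$ of integer matrices of determinant $m$. That sum is invariant under $\mathbf w\mapsto\gamma\mathbf w$ for $\gamma \in \Gamma(1)$. So we may take $\mathbf w=\gcd(\mathbf w)\mathbf e$ and use the representatives $\smat ab0{m/a}$ with $0 \leq b<m/a$. Summing over $Q_1,\ldots,Q_{2n}$ in turn proves the second bound.
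\end{proof}

\subsection{Counting matrices}

Fix a compact set $U \subset G$ which is the image of $[0,1]^3$ under a coordinate chart sending $0$ to the identity.

\begin{lemma} \label{lemma: count}
Let $\cQ$ be as above, and let $\Phi$ be a smooth compactly supported function on the real $2\times2$ matrices. For $Y>0$ and $z_1,z_2 \in G$,
\[ \sum_{Q \in \cQ}\Phi\left(\frac{z_1^{-1}Qz_2}{\sqrt Y}\right) = \kappa\int_G\Phi\left(\sqrt{\frac mY}\,g\right)dg + \BigO{\lambda(N_1N_2)^{\frac12}Y^{\frac12+\theta+\eps}}, \]
where $\kappa := |\Gamma_1\backslash\cQ|/\operatorname{vol}(\Gamma_1\backslash G)$ and $N_i := |z_i^{-1}\Gamma_iz_i\cap UU^{-1}|$. The implied constant depends only on $\eps$ and on bounds for the support of $\Phi$ and its derivatives of order at most $6$.
\end{lemma}

\begin{proof}
The function $F(g) := \Phi(\sqrt{m/Y}g)$ is supported in $\|g\|^2 \ll Y/m$. In particular we may assume $m \ll Y$. We must bound $K_\Phi(z_1,z_2)$, where
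\[ K_\Phi(g_1,g_2) := \sum_{Q \in \cQ}F(g_1^{-1}\tilde Qg_2)-\kappa\int_GF(g)\,dg. \]
If $\phi^0$ denotes the projection of $\phi$ to $L_0^2(\Gamma_1\backslash G)$, unfolding gives
\[ \int_{\Gamma_1\backslash G}K_\Phi(g_1,g_2)\phi(g_1)\,dg_1 = TR\phi^0(g_2). \]
Let $\eta_1,\eta_2$ be fixed bounded functions supported in $U$, and put $\phi_i(g) := \sum_{\gamma \in \Gamma_i}\eta_i(z_i^{-1}\gamma g)$. Then $\|\phi_i\|_2^2 \leq \|\phi_i\|_\infty\|\phi_i\|_1 \ll N_i$. Lemma \ref{lemma: norms} with $\tau=\frac12-\theta-\eps$ now yields
\begin{equation} \label{eqn: averaged}
\begin{split}
\int_U\int_U K_\Phi(z_1g_1,z_2g_2)\eta_1(g_1)\eta_2(g_2)\,dg_1\,dg_2 &= \int_{\Gamma_2\backslash G}(TR\phi_1^0)\,\phi_2\,dg \\
&\ll \lambda(N_1N_2)^{\frac12}Y^{\frac12+\theta+\eps}.
\end{split}
\end{equation}

To remove the averaging, apply the identity $f(0)=\int_0^1(f(t)-(1-t)f'(t))\,dt$ in each coordinate of $U$. It expresses the value of a smooth function $f$ at the identity of $G$ as a fixed finite sum of integrals $\int_U(\mathcal Df)\eta\,dg$, where $\eta$ is bounded and $\mathcal D$ is a product of at most three left-invariant vector fields. We use this in both variables of $K_\Phi(z_1g_1,z_2g_2)$. Since $dg$ is bi-invariant, a vector field $\mathfrak v$ in the first or second variable turns $K_\Phi$ into $K_{\Phi'}$, where $\Phi'$ is the derivative at $t=0$ of $\Phi(\exp(-t\mathfrak v)\,\cdot\,)$ or $\Phi(\,\cdot\,\exp(t\mathfrak v))$. Hence \eqref{eqn: averaged} applies to every term.
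\end{proof}

\section{Proof of Theorem \ref{thm: main}}

We prove a version that is stable under linear substitutions. Let $x>0$, and let $W$ be a smooth function such that
\begin{equation} \label{eqn: W}
W^{(\nu)} \ll_\nu x^{-\nu} \quad (\nu \geq 0), \qquad L_i(\xi) \asymp r_ix \quad (\xi \in \operatorname{supp}W,\ i=1,2).
\end{equation}
Put $X := r_1r_2x$ and
\[ D := \sum_nW(n)\,d(L_1(n))\,d(L_2(n)), \qquad M := \int W(\xi)P(\log L_1(\xi),\log L_2(\xi))\,d\xi. \]
We will show that
\begin{equation} \label{eqn: goal}
D-M \ll E := r^{\frac12}X^{\frac12+\theta+\eps},
\end{equation}
with a constant depending only on $\eps$ and the constants in \eqref{eqn: W}. In trivial ranges we use that the coefficients of $P$ are $\ll_\eps (r_1r_2|h|)^\eps$, as shown after \eqref{eqn: P}.

If $r_2x_1 \asymp r_1x_2$, Theorem \ref{thm: main} is the case $W=w_1(L_1/x_1)w_2(L_2/x_2)$, $x=x_1/r_1$. Suppose instead that $f_i \ll x_i^{1-\eps}$ and that this $W$ is not identically zero. If $x_1$ and $x_2$ are both large, then $\xi \asymp x_1/r_1 \asymp x_2/r_2$ on the support, and we are in the first case. If one of them is bounded, the support has length $\ll \min(1,x_1/r_1)$ and $x_2 \ll r_2x_1$, so $D$ and $M$ are both $\ll (r_2x_1)^\eps$.

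In proving \eqref{eqn: goal} we may assume $W \not\equiv 0$, so that $|h|=|r_1L_2-r_2L_1| \ll X$. By symmetry we take $h>0$. We also take $x \geq 1$, as otherwise $D,M \ll X^\eps$. Set
\[ u_i := (r_i,f_i), \qquad u := u_1u_2. \]
Until Section \ref{sec: common factors}, implied constants may depend on $u$.

We open the divisor functions by a smooth hyperbola method (compare \cite{Meu01}). Fix a smooth function $v$ on $(0,\infty)$ with $v(t)+v(1/t)=2$ and $v(t)=0$ for $t \geq 2$. Then $\psi(t) := v(t)-v(2t)$ is supported in $[1/4,2]$, and
\[ d(\ell)=\sum_{a \mid \ell}v\left(\frac a{\sqrt\ell}\right)=\sum_{j \geq 0}\sum_{a \mid \ell}\psi\left(\frac{2^ja}{\sqrt\ell}\right). \]
Hence $D=\sum_JD_J$, where $J=(J_1,J_2)$ runs over $\{1,2,4,\ldots\}^2$ and
\[ D_J := \sum_{a_1,a_2 \geq 1}\ \sum_{\substack{n \\ a_1 \mid L_1(n),\ a_2 \mid L_2(n)}}V_J(n;a_1,a_2), \qquad V_J(\xi;a_1,a_2) := W(\xi)\prod_{i=1}^2\psi\left(\frac{J_ia_i}{\sqrt{L_i(\xi)}}\right). \]
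Put $A_i := \sqrt{r_ix}/J_i$ and $B_i := J_i\sqrt{r_ix}$. On the support of $V_J$ we have $a_i \asymp A_i$. We therefore only consider the $\BigO{X^\eps}$ pairs $J$ with $A_1,A_2 \gg 1$.

\subsection{Use of Poisson summation}

Let $\rho(a_1,a_2)$ be the density of the integers $n$ with $a_1 \mid L_1(n)$ and $a_2 \mid L_2(n)$. If there are any, they form one residue class to the modulus $1/\rho(a_1,a_2) \leq a_1a_2$. The function $V_J(\,\cdot\,;a_1,a_2)$ again satisfies \eqref{eqn: W}. So Poisson summation and integration by parts give, for each $\nu \geq 1$,
\begin{equation} \label{eqn: Poisson}
D_J-M_J \ll_\nu A_1A_2\left(\frac{A_1A_2}x\right)^\nu, \qquad M_J := \sum_{a_1,a_2}\rho(a_1,a_2)\int V_J(\xi;a_1,a_2)\,d\xi.
\end{equation}

\subsection{Use of the matrix count}

Put $s_i := r_i/r$, $m := h/r$, $q := r_1r_2$ and $Y := X/r$. Let $\cQ$ be the set of matrices
\[ Q=\begin{pmatrix} s_1a_2 & a_1 \\ s_2b_1 & b_2 \end{pmatrix} \quad \text{with} \quad a_i,b_i \in \Z, \quad \det Q=m, \quad a_1b_1 \equiv f_1 \bmod r_1. \]
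Since $s_1L_2-s_2L_1=m$, these conditions say exactly that $a_1b_1=L_1(n)$ and $a_2b_2=L_2(n)$ for some integer $n$. In particular $(a_ib_i,r_i)=u_i$.

Let $\Gamma(q_1,q_2)$ be the group of $\smat abcd \in \Gamma(1)$ with $q_1 \mid b$ and $q_2 \mid c$, and take
\[ \Gamma_1 := \Gamma(r_1,r_2), \qquad \Gamma_2 := \Gamma(r,rs_1s_2). \]
Both groups contain $\Gamma(q)$. Being conjugate in $G$ to $\Gamma_0(q)$, they have index $\ll q^{1+\eps}$. Multiplying $Q$ on the left by $\smat abcd \in \Gamma_1$, or on the right by $\smat abcd \in \Gamma_2$, preserves the divisibility conditions in the first column and multiplies $a_1b_1$ by $ad \equiv 1$ modulo $r_1$. Thus $\Gamma_1\cQ\Gamma_2=\cQ$.

\begin{lemma} \label{lemma: lambda}
Condition \eqref{eqn: lambda} holds with $\lambda \ll rq^\eps$.
\end{lemma}

\begin{proof}
Let $Q \in \cQ$, $\gamma=\smat abcd \in \Gamma(1)$ and $n_t := \smat 1t01$ with $t \in \Z$. From the definition of $\cQ$ and $(a_ib_i,r_i)=u_i$ we read off
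\begin{alignat*}{2}
\gamma Q \in \cQ &\implies s_2 \mid ca_2 &&\implies s_2 \mid uc, \\
n_tQ \in \cQ &\implies s_1 \mid tb_1 \text{ and } r \mid (tb_1/s_1)b_2 &&\implies r_1 \mid ut, \\
Q\gamma \in \cQ &\implies s_1 \mid ca_1 \text{ and } s_2 \mid cb_2 &&\implies s_1s_2 \mid uc, \\
Qn_t \in \cQ &\implies r \mid ta_2b_1 &&\implies r \mid ut.
\end{alignat*}
Whether $\gamma Q \in \cQ$ depends only on $\gamma$ mod $q$. Split $\SL(\Z/q\Z)$ into the cosets $\{n_t\gamma : t \bmod q\}$, on each of which $c$ is constant. For $k \mid q$ the proportion of elements with $k \mid c$ is $[\Gamma(1):\Gamma_0(k)]^{-1} \leq 1/k$. So, by the first line, a proportion at most $u/s_2$ of the cosets contain a $\gamma$ with $\gamma Q \in \cQ$. By the second line, applied to $\gamma Q$, such elements make up a proportion at most $u/r_1$ of their coset.

The overall proportion is thus at most $u^2/(r_1s_2)=u^2r/q$. The last two lines give the same bound for the condition $Q\gamma \in \cQ$. It remains to multiply by the index of $\Gamma_i$.
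\end{proof}

Choose $z_i := \diag(y_i^{1/2},y_i^{-1/2})$ with $y_1 := A_1A_2/(r_2x)$ and $y_2 := A_1/(s_1A_2)$. Then
\[ \frac{z_1^{-1}Qz_2}{\sqrt Y}=\begin{pmatrix} a_2/A_2 & a_1/A_1 \\ b_1/B_1 & b_2/B_2 \end{pmatrix}. \]
Hence $D_J$ is the sum in Lemma \ref{lemma: count} for the function
\[ \Phi\begin{pmatrix} \alpha_2 & \alpha_1 \\ \beta_1 & \beta_2 \end{pmatrix} := W\left(x\alpha_1\beta_1-\frac{f_1}{r_1}\right)\chi(\alpha_2\beta_2)\,\psi\left(\sqrt{\frac{\alpha_1}{\beta_1}}\right)\psi\left(\sqrt{\frac{\alpha_2}{\beta_2}}\right), \]
taken to be zero unless all entries are positive. Here $\chi \in C_c^\infty(0,\infty)$ is a fixed function with $\chi(L_2(\xi)/(r_2x))=1$ on the support of $W$. By \eqref{eqn: W}, all entries are $\asymp 1$ on the support of $\Phi$, and the derivatives of $\Phi$ are bounded.

Next we bound $N_1$ and $N_2$. The number of $\smat abcd \in \Gamma(q_1,q_2)$ with $a,\,b/y,\,cy,\,d \ll 1$ is $\ll 1+y/q_1+1/(q_2y)$, because $bc=ad-1 \ll 1$ leaves $\BigO1$ choices unless $bc=0$. Since $A_i^2 \leq r_ix$, it follows that
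\[ N_1 \ll 1+\frac{A_1A_2}{X}+\frac x{A_1A_2} \ll 1+\frac x{A_1A_2}, \qquad N_2 \ll 1+\frac{A_1}{r_1A_2}+\frac{A_2}{r_2A_1} \ll 1+\frac x{A_1A_2}. \]

In the integral of Lemma \ref{lemma: count}, write $\sqrt{m/Y}g=\smat{\alpha_2}{\alpha_1}{\beta_1}{\beta_2}$ and $\xi := x\alpha_1\beta_1-f_1/r_1$. Then
\[ \alpha_i\beta_i=\frac{L_i(\xi)}{r_ix} \quad (i=1,2), \qquad dg=\frac qh\,d\xi\,\frac{d\alpha_1}{\alpha_1}\frac{d\alpha_2}{\alpha_2}. \]
For fixed $\xi$, the quantity $\sqrt{\alpha_i/\beta_i}$ is proportional to $\alpha_i$. So the integral equals $\frac qh(\int\psi(t)\,dt/t)^2\int W$. Lemmas \ref{lemma: count} and \ref{lemma: lambda} now give
\begin{equation} \label{eqn: spectral}
D_J=\kappa_1\int W(\xi)\,d\xi+\BigO{E\left(1+\frac x{A_1A_2}\right)},
\end{equation}
where $\kappa_1$ is independent of $x$, $W$ and $J$.

\subsection{The main term}

Let $c_k(\ell)=\sum_{e \mid (k,\ell)}e\mu(k/e)$ be the Ramanujan sum, and let $C(k_1,k_2)$ be the mean value of the periodic function $c_{k_1}(L_1(n))c_{k_2}(L_2(n))$. As $a^{-1}\sum_{k \mid a}c_k(\ell)$ detects the condition $a \mid \ell$,
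\begin{equation} \label{eqn: rho}
\rho(a_1,a_2)=\frac1{a_1a_2}\sum_{k_1 \mid a_1,\ k_2 \mid a_2}C(k_1,k_2).
\end{equation}
Put $t_i := (k_i,r_i)$. The frequencies of $n\mapsto c_{k_i}(L_i(n))$ have reduced denominator $k_i/t_i$. Thus $C(k_1,k_2)=0$ unless $k_1/t_1=k_2/t_2=:k$, and in that case
\begin{equation} \label{eqn: C}
|C(k_1,k_2)| \leq \sum_{e_1 \mid k_1,\ e_2 \mid k_2}e_1e_2\rho(e_1,e_2) \leq d(k_1)d(k_2)(t_1,u_1)(t_2,u_2)(k,h).
\end{equation}
For the last step, note that a non-zero term equals $(e_1,r_1)(e_2,r_2)(e_1',e_2')$ with $e_i' := e_i/(e_i,r_i)$. Here $e_i' \mid k$ and $(e_i,r_i) \mid t_i$, while solubility of the congruences forces $(e_i,r_i) \mid u_i$ and $(e_1,e_2) \mid h$.

With $\gamma_0$ denoting Euler's constant, we define
\begin{equation} \label{eqn: P}
P(\xi_1,\xi_2) := \sum_{k_1,k_2 \geq 1}\frac{C(k_1,k_2)}{k_1k_2}\prod_{i=1}^2(\xi_i+2\gamma_0-2\log k_i).
\end{equation}
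Summing \eqref{eqn: C} over $k$ and $t_i \mid r_i$ shows that the coefficients are $\ll (r_1r_2|h|)^\eps$, uniformly in $u$. It also shows that
\begin{equation} \label{eqn: C series}
\sum_{k_1,k_2}|C(k_1,k_2)|k_1^{-\delta_1}k_2^{-\delta_2} \ll X^\eps \quad \text{for} \quad \delta_1,\delta_2 \geq 0, \quad \delta_1+\delta_2 \geq 1+\eps.
\end{equation}

Fix $0<\eta \leq 1$. For all $y>0$ we have $\sum_{a \leq y}1/a=\log y+\gamma_0+\BigO{y^{-\eta}}$. Also $\int v'(t)\,dt=-2$, and $\int v'(t)\log t\,dt=0$ by the symmetry of $v$. Partial summation therefore gives
\[ \Sigma(y) := \sum_{a \geq 1}\frac{v(a/y)}a=2\log y+2\gamma_0+\BigO{y^{-\eta}}. \]
Together with \eqref{eqn: rho} this yields, for $1 \ll Y_1,Y_2 \ll X$,
\begin{equation} \label{eqn: density sum}
\begin{split}
\sum_{a_1,a_2}\rho(a_1,a_2)\,v\left(\frac{a_1}{Y_1}\right)v\left(\frac{a_2}{Y_2}\right) &= \sum_{k_1,k_2}\frac{C(k_1,k_2)}{k_1k_2}\Sigma\left(\frac{Y_1}{k_1}\right)\Sigma\left(\frac{Y_2}{k_2}\right) \\
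&= P(2\log Y_1,2\log Y_2)+\BigO{\frac{X^\eps}{Y_1}+\frac{X^\eps}{Y_2}}.
\end{split}
\end{equation}
Here we replaced one factor $\Sigma$ at a time, with $\eta=1-2\eps$, bounded the other factor by $\BigO{(Xk_i)^\eps}$, and used \eqref{eqn: C series}.

Taking $Y_i=\sqrt{L_i(\xi)}$ and integrating against $W$, we get
\begin{equation} \label{eqn: sum of M_J}
\sum_JM_J=M+\BigO{x^{\frac12}X^\eps}.
\end{equation}
A single $M_J$ is obtained in the same way from the four choices $Y_i \in \{\sqrt{L_i(\xi)}/J_i,\ \sqrt{L_i(\xi)}/(2J_i)\}$, taken with alternating signs. Since $P$ is linear in each variable, its mixed second difference is a constant $\kappa_2$, independent of $x$, $W$ and $J$. Hence
\[ M_J=\kappa_2\int W(\xi)\,d\xi+\BigO{X^\eps(A_1+A_2)\frac x{A_1A_2}}. \]
As $A_i \leq X^{1/2}$, comparison with \eqref{eqn: spectral} gives
\begin{equation} \label{eqn: comparison}
D_J-M_J=(\kappa_1-\kappa_2)\int W(\xi)\,d\xi+\BigO{E\left(1+\frac x{A_1A_2}\right)}.
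\end{equation}

We claim that $\kappa_1=\kappa_2$. Keep $L_1$, $L_2$ fixed and let $x\to\infty$, with $W(\xi)=\psi(\xi/x)^2$, $J_1=1$ and $J_2 \asymp x^{1/10}$. Then $A_1A_2 \asymp x^{9/10}$, so the left side of \eqref{eqn: comparison} is bounded by \eqref{eqn: Poisson}. Thus $(\kappa_1-\kappa_2)x \ll x^{3/5+\theta+\eps}$, which proves the claim.

Now use \eqref{eqn: Poisson} when $A_1A_2 \leq x^{1-\eps}$, and \eqref{eqn: comparison} otherwise. In both cases $D_J-M_J \ll EX^\eps$. Summing over $J$ and using \eqref{eqn: sum of M_J}, we obtain \eqref{eqn: goal} with a constant that depends on $u$.

\subsection{Removal of common factors} \label{sec: common factors}

Let $u_0$ be an absolute constant such that $d(k)^2 \leq k^{1/2}$ for $k>u_0$. Fix $\eps$ and the constants in \eqref{eqn: W}. We have shown that there is a $C_0$ with $|D-M| \leq C_0E$ whenever $u_1,u_2 \leq u_0$, for all $x>0$ and $h \neq 0$. We prove the same inequality without this restriction by induction on $|h|$. By symmetry we may assume $u_1>u_0$.

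Write $L_1=u_1L$. The divisor sums $\sigma_{-\delta}(\ell)=\sum_{a \mid \ell}a^{-\delta}$ satisfy the Hecke relation
\begin{equation} \label{eqn: Hecke}
\sigma_{-\delta}(u_1\ell)=\sum_{e \mid (u_1,\ell)}\mu(e)e^{-\delta}\sigma_{-\delta}(u_1/e)\,\sigma_{-\delta}(\ell/e).
\end{equation}
The coefficients of $L$ are coprime. So $e \mid L(n)$ is soluble exactly when $(e,r_1/u_1)=1$, and it then defines one class $n_e$ mod $e$. For such $e \mid u_1$, let $D_e$, $M_e$, $P_e$ be the sum, main term and polynomial attached to the forms and the weight
\[ \frac{L(n_e+e\xi)}e, \qquad L_2(n_e+e\xi), \qquad W(n_e+e\xi). \]
These satisfy \eqref{eqn: W} with the same constants, and $(r_1,r_2,x,h,X)$ becomes
\[ (r_1/u_1,\ er_2,\ x/e,\ h/u_1,\ X/u_1). \]
Moreover $(r_1/u_1,er_2)=(r_1/u_1,r_2) \leq r$. By induction, $|D_e-M_e| \leq C_0Eu_1^{-1/2}$. We claim that
\begin{equation} \label{eqn: recursion}
D=\sum_e\mu(e)d(u_1/e)D_e \quad \text{and} \quad M=\sum_e\mu(e)d(u_1/e)M_e.
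\end{equation}

The first identity is \eqref{eqn: Hecke} with $\delta=0$. For the second, let $Z(\delta_1,\delta_2)$ be the mean value of $\sigma_{-\delta_1}(L_1(n))\sigma_{-\delta_2}(L_2(n))$ as $n\to\infty$, for $\operatorname{Re}\delta_i>1$, and define $Z_e$ likewise. By \eqref{eqn: rho},
\[ Z(\delta_1,\delta_2)=\sum_{a_1,a_2}\frac{\rho(a_1,a_2)}{a_1^{\delta_1}a_2^{\delta_2}}=\zeta(1+\delta_1)\zeta(1+\delta_2)\sum_{k_1,k_2}\frac{C(k_1,k_2)}{k_1^{1+\delta_1}k_2^{1+\delta_2}}. \]
By \eqref{eqn: C} this continues $Z$ to $\operatorname{Re}\delta_i>-1/2$, and \eqref{eqn: P} becomes
\[ P(\xi_1,\xi_2)=\operatorname*{Res}_{\delta_1=0}\operatorname*{Res}_{\delta_2=0}\frac4{\delta_1\delta_2}\exp\left(\frac{\delta_1\xi_1+\delta_2\xi_2}2\right)Z(\delta_1,\delta_2). \]
Now \eqref{eqn: Hecke} gives $Z=\sum_e\mu(e)e^{-1-\delta_1}\sigma_{-\delta_1}(u_1/e)Z_e$. Since $\ell^{\delta/2}\sigma_{-\delta}(\ell)$ is even in $\delta$,
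\[ e^{-\delta_1}\sigma_{-\delta_1}(u_1/e)=(u_1e)^{-\delta_1/2}\left(d(u_1/e)+\BigO{\delta_1^2}\right). \]
The pole at $\delta_1=0$ is at most double, so the last term does not affect the residue. Hence
\[ P(\xi_1,\xi_2)=\sum_e\frac{\mu(e)d(u_1/e)}eP_e(\xi_1-\log(u_1e),\xi_2), \]
and integration against $W$ gives the second identity in \eqref{eqn: recursion}.

It follows that $|D-M| \leq d(u_1)^2u_1^{-1/2}C_0E \leq C_0E$. This closes the induction and proves \eqref{eqn: goal}, and with it Theorem \ref{thm: main}.

\end{document}
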